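# Steinberg syzygies and families of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We associate a convex polytope to any finite quiver without oriented cycles. Parallel arrows give the standard simplices, unrelated arrows give the cubes, and consecutive arrows give the Stasheff polytopes. Our main theorem says that, for any ring $A$, these polytopes, labelled by elements of $A$, fit together into the homotopy fibre of $BGL(A)\to BGL(A)^+$. So they form a complete system of higher syzygies for the Steinberg relations, and they compute the algebraic $K$-theory of $A$.

This proves a conjecture of Kapranov and Saito with one amendment: certain faces are glued to a slice of a cell instead of a whole cell. We also show that an amendment is forced in dimension 4 if the syzygies are to be independent of the numbering of the rows and columns.

**Introduction.** Loday and Ronco [LR] linked the standard simplices, the cubes and the Stasheff polytopes through the acyclicity of certain Koszul complexes. In dimension two these polytopes are the triangle, the square and the pentagon. They are also the shapes of the Steinberg relations between elementary matrices:
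$$\begin{aligned}
e_{ij}(a)\,e_{ij}(b)&=e_{ij}(a+b),\\
e_{ij}(a)\,e_{kl}(b)&=e_{kl}(b)\,e_{ij}(a) &&(j\ne k,\ i\ne l),\\
e_{ij}(a)\,e_{jk}(b)&=e_{jk}(b)\,e_{ik}(ab)\,e_{ij}(a) &&(i\neq k).
\end{aligned}$$
We put the three families inside a single one, and we prove an acyclicity theorem which shows that this family governs algebraic $K$-theory.

Kapranov and Saito [KS] worked out the relations among the Steinberg relations, and they found the Stasheff polytopes among the higher syzygies (see also Loday [L1]). They encoded syzygies by *hieroglyphs*, which are acyclic graphs whose arrows carry elements of $A$, cf. 2.1. Their conjecture asks, in substance, for a polyhedral ball $P(H)$ for each hieroglyph $H$, such that

(a) the dimension of $P(H)$ is the number of labels of $H$;

(b) the combinatorial type of $P(H)$ depends only on the underlying graph;

(c) $P(H)$ is a product when $H$ splits into unrelated parts;

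(d) the boundary of $P(H)$ is made of balls $P(H')$;

(e) the space glued from all these balls is the homotopy fibre of $BGL(A)\to BGL(A)^+$.

We construct $P(H)$ as a *convex* polytope. In the vector space spanned by the arrows we form the Minkowski sum
$$\sum_{\text{paths } e_1\cdots e_r}\operatorname{conv}\{0,\ e_1,\ e_1+e_2,\ \dots,\ e_1+\cdots+e_r\},$$
and we take a fundamental domain for the permutations of parallel arrows. The open cells turn out to partition a simple set $\mathcal B(A)$: the matrices with acyclic support over the group ring $A[\mathbf R]$. Our main result is that $\mathcal B(A)$ satisfies (e). In particular
$$K_{n+1}(A)=\pi_n\,\mathcal B(A)\qquad\text{for } n\ge 2 .$$
The upper triangular matrices of a given size form a subcomplex, which is a classifying space of the unitriangular group. The construction is functorial in $A$ and commutes with the permutations of the indices.

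Thus (a), (b), (c) and (e) hold. Property (d) is replaced by an explicit gluing rule which, from dimension 4 on, sends some faces to slices of cells of higher dimension. We prove that our cells of dimension $\le 3$ cannot be extended symmetrically to any CW-complex of the required kind, polyhedral or not. We do not decide whether (d) can be achieved literally by balls which depend on the numbering of the indices.

Several ingredients come from elsewhere. The summands above are Harder–Narasimhan polytopes in the sense of [BKT], and our stable paths are an instance of King's stability [K]. Cutting a path at its maxima is the combinatorial Wiener–Hopf factorization [FS]. Labelling the walls of a fan by unipotent elements is familiar from scattering diagrams [Bri] and from the picture spaces of [ITW], which in type $A$ are glued from products of Stasheff polytopes. For one fixed unitriangular group, rewriting theory [Bro] gives a classifying space with the expected number of cells, but it gives neither polytopes nor compatibility between the various triangular subgroups. We borrow from it the idea of matching cells in pairs.

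The paper is organized as follows.

1. Quivers and polytopes
2. Hieroglyphs and Steinberg relations
3. The complex of syzygies
4. Acyclicity and algebraic $K$-theory
5. Symmetry and the rhombic dodecahedron

The first section describes the faces of the Minkowski sum. The second one defines $P(H)$ and puts matrices on the faces. The third one glues the polytopes. The main theorem is proved in the fourth section, and the obstruction to (d) in the fifth.

**Convention.** The ring $A$ is associative and unital, and the matrix units are denoted by $E_{ij}$. A *cell complex* is a space built by attaching cells in a well-ordered sequence, with no condition on their dimensions. Such a space has the homotopy type of a CW-complex, and each of its compact subsets lies in a finite subcomplex.

## 1. Quivers and polytopes.

**1.1 Definitions.** A *quiver* $\Gamma$ is a finite set $E$ of arrows between positive integers, without oriented cycles. Parallel arrows are allowed. A *path* $p=e_1\cdots e_r$ is a sequence of $r\ge1$ consecutive arrows. Its *type* is the pair (source, target). Its initial segments are denoted by $p_0=\emptyset,p_1,\dots,p_r=p$.

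We put $[p]=e_1+\cdots+e_r\in\mathbf R^E$ and define
$$\Delta_p:=\operatorname{conv}\{[p_0],\dots,[p_r]\},\qquad Q(\Gamma):=\sum_p\Delta_p .$$
The paths of length one contribute a cube, so $Q(\Gamma)$ has dimension $\#E$. For $\theta\in\mathbf R^E$ we write $\theta(p)=\langle\theta,[p]\rangle$. The face of a polytope $Q$ on which $\theta$ is maximal is denoted by $Q^\theta$. The vector $\delta_e$ takes the value 1 on the arrow $e$ and 0 on the other arrows.

**1.2 Examples.** (a) If no two arrows are consecutive, then $Q(\Gamma)$ is a cube.

(b) Let $\Gamma$ consist of $n$ consecutive arrows, and put $v_j=e_1+\cdots+e_j$. Up to translation, $Q(\Gamma)$ is the sum of the simplices $\operatorname{conv}\{v_i,\dots,v_j\}$ for $0\le i<j\le n$. This is Loday's realization of the Stasheff polytope $\mathcal K^n$, cf. [L2], [P].

**1.3 Summits.** Fix $\theta\in\mathbf R^E$. A *summit* of $p=e_1\cdots e_r$ is an index $l\in\{0,\dots,r\}$ for which $\theta(p_l)$ is maximal. The path is called *rising* if its only summit is $r$, and *stable* if its summits are exactly $0$ and $r$. Cutting a path at its summits gives a factorization
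$$p=p_+\,q_1\cdots q_m\,p_-\qquad (m\ge0),$$
where $p_+$ is rising or empty, the $q_i$ are stable, and $p_-$ is empty or has $0$ as its only summit.

We shall often use the following observation.

(1.3.1) *An arrow $e$ is stable if and only if $\theta(e)=0$. In a stable path of length $\ge2$, the first arrow has $\theta<0$ and the last arrow has $\theta>0$.*

The face $F=Q(\Gamma)^\theta$ is the sum of the faces $\Delta_p^\theta$, and it determines each of them. The vertices of $\Delta_p^\theta$ correspond to the summits of $p$. So the summits depend only on $F$, and we may speak of $F$-summits, $F$-rising paths and $F$-stable paths.

We denote by $\Gamma_F$ the quiver whose set of arrows $E_F$ is the set of $F$-stable paths. Let $\pi:\mathbf R^{E_F}\to\mathbf R^E$ be the linear map $q\mapsto[q]$, and let $\pi^*$ be its transpose.

**1.4 Proposition.** *Let $F$ be a face of $Q(\Gamma)$.*

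*(a) The face $F$ has the same normal fan as $\pi(Q(\Gamma_F))$.*

*(b) The map $\pi$ is injective if $\dim F\le2$.*

*(c) Let $G=F^{\theta'}$ be a face of $F$, and put $G'=Q(\Gamma_F)^{\pi^*\theta'}$. Then $G'$ depends only on $F$ and $G$, and $(\Gamma_F)_{G'}=\Gamma_G$. The $G$-rising paths are, each exactly once, the non-empty concatenations $p_+s$, where $p_+$ is $F$-rising or empty and $s$ is $G'$-rising or empty.*

*Proof.* (a) With the notation of 1.3 we have $\Delta_p^\theta=[p_+]+\pi(\Delta_{q_1\cdots q_m})$, the last term being $0$ if $m=0$. Every path $q_1\cdots q_m$ of $\Gamma_F$ occurs at least once. So $F$ is a translate of a sum, with positive multiplicities, of the summands of $\pi(Q(\Gamma_F))$.

(b) By (a) the vectors $[q]$ span a space of dimension $\dim F$. They are distinct nonzero vectors with coordinates 0 or 1, so any two of them are independent. It remains to exclude a relation $u[p]+v[q]=[s]$, with $u,v>0$, between three of them. Some arrow belongs, say, to $p$ and not to $q$. Hence $u=1$, the paths $p$ and $q$ have no common arrow, and $v=1$. Then $p$ or $q$ is a proper initial segment of $s$ on which $\theta$ vanishes. This contradicts the stability of $s$.

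(c) We have $G=Q(\Gamma)^{\theta+\varepsilon\theta'}$ for small $\varepsilon>0$. So the $G$-summits of $p$ are those $F$-summits at which $\theta'$ is largest. They correspond to the $G'$-summits of the path $q_1\cdots q_m$ of $\Gamma_F$. All the assertions follow. $\square$

**1.5 Coordinates.** We use the following form of the moment map theorem, cf. [F, §4.2]. Let $S$ be a finite family of points of $\mathbf Z^E$, repetitions allowed, with convex hull $Q$. For a face $F$ and for $\eta\in\mathbf R^E$, consider the probability measure on $S$ which is carried by $F$ and is proportional there to $\exp\langle\eta,s\rangle$. The barycentre is a homeomorphism from the set of all these measures onto $Q$. It sends the measures attached to $F$ onto the relative interior of $F$.

We take for $S$ the family of all sums of one vertex of each $\Delta_p$. The measures are then product measures. So every point $x\in Q(\Gamma)$ can be written $x=(F,\eta)$, and it has a decomposition $x=\sum_p x^p$ into *components*
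$$x^p=\frac{\sum_l e^{\eta(p_l)}\,[p_l]}{\sum_l e^{\eta(p_l)}}\ \in\Delta_p ,$$
where $l$ runs over the $F$-summits of $p$. The components are continuous functions of $x$.

For a given $F$, the real numbers $\eta(q)$, $q\in E_F$, determine $x$ and are determined by $x$. In particular the interior of $Q=Q(\Gamma)$ is identified with $\mathbf R^E$, and
$$(Q^\theta,\eta)=\lim_{n\to\infty}\,(Q,\eta+n\theta).\tag{1.5.1}$$

**1.6 Lemma.** *(a) For any face $F$, the formula $\iota_F(G,\eta)=(G',\pi^*\eta)$ defines a continuous injection $\iota_F:F\to Q(\Gamma_F)$.*

*(b) For any subquiver $\Gamma'$, restricting $\theta$ and $\eta$ to the arrows of $\Gamma'$ defines a continuous map $\rho:Q(\Gamma)\to Q(\Gamma')$, $(Q(\Gamma)^\theta,\eta)\mapsto(Q(\Gamma')^\theta,\eta)$.*

*Proof.* The components of $\rho(x)$ are the $x^p$ for the paths $p$ of $\Gamma'$, whence (b).

A path $s$ of $\Gamma_F$ is also a path $p$ of $\Gamma$, and $\pi$ identifies $\Delta_s$ with $\Delta_p^\theta$. By the proof of 1.4(c), the component of $\iota_F(x)$ at $s$ is $x^p$ under this identification. So $\iota_F$ is well defined and continuous. On $F$ every other component is either constant or a translate of one of these. So $\iota_F$ is injective. $\square$

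The image of $\iota_F$ is the closure of the linear subspace $\pi^*(\mathbf R^E)$ of the interior $\mathbf R^{E_F}$. We call it a *slice* of $Q(\Gamma_F)$. It is the whole polytope exactly when $\pi$ is injective.

## 2. Hieroglyphs and Steinberg relations.

**2.1 Definitions.** A quiver is *labelled* if each arrow $e$ carries an element $a_e\in A$. A *hieroglyph* $H$ is a labelled quiver $\Gamma$, taken up to renaming of the arrows, whose labels are nonzero and in which each set of parallel arrows is totally ordered. Its *weight* is the number of arrows. We discard the label $0$ because $e_{ij}(0)=1$, as one does in the normalized bar construction.

The permutations of parallel arrows act on $Q(\Gamma)$ by permuting the coordinates $x_e$. We define
$$P(H):=\{x\in Q(\Gamma)\mid x_e\ge x_{e'}\ \text{ whenever } e,e' \text{ are parallel and } e \text{ precedes } e'\}.$$

**2.2 Proposition.** *The convex polytope $P(H)$ has properties (a), (b) and (c) of the introduction. Here two parts of $H$ are called unrelated if no arrow of one is parallel or consecutive to an arrow of the other. For $n$ parallel, resp. unrelated, resp. consecutive arrows, $P(H)$ is the simplex $\Delta^n$, resp. the cube $I^n$, resp. the Stasheff polytope $\mathcal K^n$.*

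*The interior of $P(H)$ consists of the $\eta\in\mathbf R^E$ which are strictly decreasing along each set of parallel arrows.*

*Proof.* The polytope $P(H)$ is a fundamental domain for a finite group acting on $Q(\Gamma)$, whence (a). Property (b) is clear. If $H$ has two unrelated parts, then every path lies in one of them, whence (c). For parallel arrows we get $\{1\ge x_1\ge\cdots\ge x_n\ge0\}$, and the other two cases are in 1.2.

The map $\eta\mapsto x$ is the gradient of the strictly convex function $\sum_p\log\sum_l e^{\eta(p_l)}$. This function is invariant under the transposition of two parallel arrows $e,e'$. Comparing $\eta$ with its transpose, we get $(x_e-x_{e'})(\eta(e)-\eta(e'))>0$ if $\eta(e)\ne\eta(e')$, and $x_e=x_{e'}$ otherwise. $\square$

**2.3 The matrix of a face.** Let $\Gamma$ be a labelled quiver. For a path $p=e_1\cdots e_r$ of type $(i,j)$ we put $a_p=a_{e_1}\cdots a_{e_r}$ and $E_p=E_{ij}$. The elements $a_q$ make $\Gamma_F$ into a labelled quiver. We define
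$$g_F:=1+\sum_{p\ F\text{-rising}}a_pE_p\ \in GL(A).$$
Proposition 1.4(c) gives at once
$$g_G=g_F\,g_{G'}\qquad\text{for } G\subset F.\tag{2.3.1}$$

**2.4 Edges and two-dimensional faces.** By 1.4(b) an edge of $Q(\Gamma)$ has a single stable path $q$. By (2.3.1) the matrices at its two ends differ by the elementary matrix $1+a_qE_q$.

A face of dimension two has two stable paths. If they are not consecutive, the face is a square, and it expresses a commutation. If they are consecutive, it is a pentagon, and it expresses the third Steinberg relation. For two parallel arrows $P(H)$ is half a square. Its diagonal will carry the sum of the two labels, cf. 3.2(b), which gives the first Steinberg relation.

## 3. The complex of syzygies.

**3.1 Definitions.** An *order* is a finite transitive set $\Phi$ of pairs $(i,j)$ of distinct positive integers. Let $U_\Phi\subset GL(A)$ be the group of matrices $1+M$, where $M$ is supported on $\Phi$. A quiver is said to be *over* $\Phi$ if the types of its arrows lie in $\Phi$. The smallest order over which a hieroglyph $H$ lies is denoted by $\Phi(H)$.

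Let $A[\mathbf R]$ be the ring of finite sums $\sum a\,t^{\eta}$ with $a\in A$ and $\eta\in\mathbf R$. We define the sets
$$\mathcal B_\Phi:=\{\text{matrices over }A[\mathbf R]\text{ supported on }\Phi\},\qquad \mathcal E_\Phi:=U_\Phi\times\mathcal B_\Phi,\qquad \mathcal B(A):=\bigcup_\Phi\mathcal B_\Phi .$$
For $g\in U_\Phi$ and a labelled quiver $\Gamma$ over $\Phi$, we define $\chi_{g,\Gamma}:Q(\Gamma)\to\mathcal E_\Phi$ by
$$\chi_{g,\Gamma}(F,\eta):=\Big(g\,g_F,\ \sum_{q\ F\text{-stable}}a_q\,t^{\eta(q)}E_q\Big).$$
We give $\mathcal E_\Phi$ the finest topology for which these maps are continuous. We do the same for $\mathcal B_\Phi$ and $\mathcal B(A)$, using the second coordinate. The group $U_\Phi$ acts on $\mathcal E_\Phi$ from the left, and the quotient is $\mathcal B_\Phi$.

Ring homomorphisms and permutations of the indices clearly induce continuous maps. When $\Phi$ is a single pair, $\mathcal B_\Phi$ is McCord's model of $BA$ by labelled configurations of points on a line [M].

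**3.2 Lemma.** *(a) On a face $F$ one has $\chi_{g,\Gamma}=\chi_{gg_F,\Gamma_F}\circ\iota_F$.*

*(b) Let $e,e'$ be parallel arrows. Let $\Gamma'$ be obtained by deleting $e'$ and labelling $e$ by $a_e+a_{e'}$. On the hyperplane $x_e=x_{e'}$ one has $\chi_{g,\Gamma}=\chi_{g,\Gamma'}\circ\rho$.*

*(c) If $a_e=0$, then $\chi_{g,\Gamma}=\chi_{g,\Gamma\setminus e}\circ\rho$.*

*Proof.* Assertion (a) follows from 1.4(c) and (2.3.1). In (c) the paths through $e$ contribute zero to both coordinates.

In (b) the point $x=(Q(\Gamma)^\theta,\eta)$ is fixed by the transposition of $e$ and $e'$. After averaging we may suppose that $\theta$ and $\eta$ are fixed too. No path contains both arrows, and replacing $e'$ by $e$ in a path changes neither its summits nor the value of $\eta$. We conclude by distributivity. $\square$

**3.3 The degree.** We enumerate $\Phi$ in such a way that $(i,j)$ and $(j,k)$ always precede $(i,k)$. For instance we can sort the pairs by the size of the interval which they span. The type of a path of length $\ge2$ then comes strictly after the types of all its arrows.

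The *degree* $d(\Gamma)\in\mathbf N^\Phi$ counts the arrows of each type. Degrees are compared lexicographically, and this is a well-ordering. We claim that
$$d(\Gamma_F)<d(\Gamma)\qquad\text{for every proper face } F=Q(\Gamma)^\theta.\tag{3.3.1}$$
Indeed, let $\beta$ be the first type which contains an arrow with $\theta\neq0$. By (1.3.1) the stable paths of length $\ge2$ have types after $\beta$. So the two degrees agree before $\beta$, and the number of arrows of type $\beta$ drops.

**3.4 Proposition.** *The space $\mathcal E_\Phi$ is a cell complex. It has one cell $(g,H)$ for each $g\in U_\Phi$ and each hieroglyph $H$ over $\Phi$, whose characteristic map is the restriction of $\chi_{g,\Gamma}$ to $P(H)$. This cell is attached to cells of smaller degree.*

*Consequently $\mathcal E_\Phi\to\mathcal B_\Phi$ is a covering with group $U_\Phi$, and $\mathcal B(A)$ is a cell complex with one cell $P(H)$ for each hieroglyph.*

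*Proof.* An element of $A[\mathbf R]$ is uniquely a sum of nonzero terms with strictly decreasing exponents. So, by 2.2, the maps $\chi_{g,\Gamma}$ are injective on the interiors of the $P(H)$, and the images of these interiors partition $\mathcal E_\Phi$.

We attach the cells by induction on the degree $d$. At the same time we show that, for every labelled quiver of degree $d$, the map $\chi_{g,\Gamma}$ is continuous into the complex formed by the cells of degree $\le d$.

Let $H$ have degree $d$. The boundary of $P(H)$ is covered by the proper faces of $Q(\Gamma)$ and by the hyperplanes of 3.2(b). On each of these finitely many closed sets, $\chi_{g,\Gamma}$ factors continuously through a quiver of smaller degree, by 3.2 and (3.3.1). So the attaching map is continuous and lands in cells of smaller degree.

Now let $\Gamma$ be any labelled quiver of degree $d$. If a label vanishes, we apply 3.2(c). If not, then $Q(\Gamma)$ is the union of the polytopes $P(H)$ given by the various orderings of its parallel arrows. In both cases $\chi_{g,\Gamma}$ is continuous, and the induction is complete. It follows that the topology of this cell complex is the one defined in 3.1.

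Finally $U_\Phi$ permutes the cells freely, and $\mathcal B_\Psi$ is a subcomplex of $\mathcal B_\Phi$ for $\Psi\subset\Phi$. We obtain $\mathcal B(A)$ by attaching the cells according to the cardinality of $\Phi(H)$ first, and to the degree next. $\square$

**3.5 Low weight.** If $H$ has weight $\le3$, then by 1.4(b) each proper face $F$ of $Q(\Gamma)$ has exactly $\dim F$ stable paths, and $\iota_F$ is a homeomorphism. So no proper slice occurs, and the cells of weight $\le3$ form a CW-complex.

Its 2-skeleton is given by the Steinberg relations. Its 3-cells are the tetrahedron, the cube, the triangular and pentagonal prisms, $\mathcal K^3$, the polytopes of the quivers $\{i,i'\}\to j\to k$ and $i\to j\to\{k,k'\}$, and the halves of these two, obtained for $i=i'$ and for $k=k'$.

## 4. Acyclicity and algebraic $K$-theory.

We now show that no syzygy is missing, in any dimension.

**4.1 Theorem.** *For any ring $A$ and any order $\Phi$, the space $\mathcal E_\Phi$ is contractible.*

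**4.2 Corollary.** *The space $\mathcal B_\Phi$ is a classifying space of the group $U_\Phi$.*

**4.3 Corollary.** *The space $\mathcal B(A)$ has the homotopy type of the homotopy fibre of $BGL(A)\to BGL(A)^+$. In particular it is acyclic, and*
$$\pi_1\mathcal B(A)=St(A),\qquad \pi_n\mathcal B(A)=K_{n+1}(A)\quad\text{for } n\ge2 .$$

*Proof of the Corollaries.* The first one follows from 3.4 and 4.1.

For the second one we use Suslin's theorem [Su]: the Volodin space $X(A)=\bigcup_\Phi BU_\Phi\subset BGL(A)$ is acyclic, its fundamental group is $St(A)$, and $X(A)\to BGL(A)\to BGL(A)^+$ is a homotopy fibration.

By Theorem 4.1 the two projections
$$\mathcal B_\Phi\longleftarrow(\mathcal E_\Phi\times EU_\Phi)/U_\Phi\longrightarrow BU_\Phi$$
are weak equivalences, and they are natural in $\Phi$. So the diagrams $(\mathcal B_\Phi)$ and $(BU_\Phi)$ have equivalent homotopy colimits over the poset of orders. Both are diagrams of subcomplexes, with $\mathcal B_\Phi\cap\mathcal B_\Psi=\mathcal B_{\Phi\cap\Psi}$ and $BU_\Phi\cap BU_\Psi=BU_{\Phi\cap\Psi}$. For such a diagram the homotopy colimit is equivalent to the union, by the projection lemma (cf. [WZZ]). Therefore $\mathcal B(A)\simeq X(A)$. $\square$

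*Proof of Theorem 4.1.* We argue by induction on $\#\Phi$, the space $\mathcal E_\emptyset$ being a point.

Let $\alpha$ be the first pair in the enumeration 3.3. Every path of type $\alpha$ is a single arrow, and $\Psi=\Phi\setminus\{\alpha\}$ is an order. The entry $g\mapsto g_\alpha$ is a homomorphism $U_\Phi\to A$ with kernel $U_\Psi$. So $\mathcal E_\Psi$ consists of the cells $(g,H)$ such that $g_\alpha=0$ and $H$ has no arrow of type $\alpha$.

We show that the inclusion $\mathcal E_\Psi\to\mathcal E_\Phi$ is a weak equivalence. There are four steps.

1. We single out one facet of $P(H)$.
2. By means of this facet we match in pairs the cells outside $\mathcal E_\Psi$.
3. We show that each pair is attached to earlier pairs.
4. We remove the pairs by deformation.

1. *First step.* Suppose that $H$ has arrows of type $\alpha$, and let $e$ be the first of them. Put $F_e=Q(\Gamma)^{\delta_e}$. By (1.3.1) we have $\Gamma_{F_e}=\Gamma\setminus e$, and $\iota_{F_e}$ is the restriction of $\rho:Q(\Gamma)\to Q(\Gamma\setminus e)$.

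By 2.2 and continuity, $\rho$ sends $P(H)$ into $P(H\setminus e)$. By (1.5.1), an interior point $\eta$ of $P(H\setminus e)$ is the image of the point $(F_e,\eta)$, which lies in $P(H)$. Hence $\iota_{F_e}$ maps the face
$$D(H):=F_e\cap P(H)$$
homeomorphically onto $P(H\setminus e)$. So $D(H)$ is a facet of $P(H)$. By 3.2(a), the restriction of $\chi_{g,\Gamma}$ to $D(H)$ is a characteristic map of the cell $(gg_{F_e},H\setminus e)$. Observe that $(g_{F_e})_\alpha=a_e$.

2. *Second step.* A cell $(g,H)$ outside $\mathcal E_\Psi$ is called *upper* if $g_\alpha=0$, and *lower* if $g_\alpha\ne0$. An upper cell has an arrow of type $\alpha$, and we define its *partner* to be $(gg_{F_e},H\setminus e)$. This is a lower cell because $a_e\neq0$.

Every lower cell $(g',H')$ is the partner of exactly one upper cell. Indeed $H$ must be obtained by giving $H'$ a new first arrow of type $\alpha$ with label $g'_\alpha$, and then $g=g'g_{F_e}^{-1}$.

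We define the *rank* of an upper cell $(g,H)$ to be $d(H)$, and the rank of a lower cell $(g',H')$ to be $d(H')+1_\alpha$. Here $1_\alpha$ is the degree of one arrow of type $\alpha$. Partners have the same rank.

3. *Third step.* Let $(g,H)$ be an upper cell, and let $x\in\partial P(H)$ be a point outside the relative interior of $D(H)$. We claim that the cell $(g',H')$ which contains $\chi_{g,\Gamma}(x)$ either lies in $\mathcal E_\Psi$ or has rank $<d(H)$.

By 3.4 we have $d(H')<d(H)$, and this proves the claim when $g'_\alpha=0$. So suppose that $g'_\alpha\ne0$. Write $x=(F,\eta)$ with $F=Q(\Gamma)^\theta$. Then some arrow $f$ of type $\alpha$ has $\theta(f)>0$. The hieroglyph $H'$ comes from $\Gamma_F$ by merging and deleting arrows, so $d(H')\le d(\Gamma_F)$. There are three cases.

(i) *A second arrow of type $\alpha$ has $\theta\ne0$.* Then $\Gamma_F$ has lost at least two arrows of type $\alpha$. Since $\alpha$ comes first, $d(\Gamma_F)+1_\alpha<d(H)$.

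(ii) *Case (i) does not hold, but an arrow of another type has $\theta\ne0$.* Let $\beta$ be the first such type. In a stable path of length $\ge2$, the first and the last arrow have $\theta\neq0$, and their types are distinct. One of these two types is not $\alpha$, so it does not precede $\beta$. Hence the type of the path comes after $\beta$. It follows that $d(\Gamma_F)+1_\alpha$ agrees with $d(H)$ before $\beta$, and that it is smaller at $\beta$.

(iii) *The vector $\theta$ is a positive multiple of $\delta_f$.* Regard the components of a point at the paths of length one as numbers in $[0,1]$. On $P(H)$ they decrease weakly along parallel arrows, by 2.2 and continuity. Here $x^f=1$, while the components at the other arrows are $<1$. So $f=e$, and $x$ lies in the boundary of $D(H)$. By the first step and 3.4 we get $d(H')<d(H\setminus e)$.

In each case $d(H')+1_\alpha<d(H)$, and the claim is proved.

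4. *Fourth step.* Let $Z_{<r}$, resp. $Z_{\le r}$, be the union of $\mathcal E_\Psi$ and of the cells of rank $<r$, resp. $\le r$. By the third step these are subcomplexes. Moreover $Z_{\le r}$ is obtained from $Z_{<r}$ by gluing one polytope $P(H)$ for each upper cell of rank $r$, along the complement in $\partial P(H)$ of the open facet $D(H)$.

A convex polytope retracts by deformation onto such a complement. So $Z_{<r}$ is a deformation retract of $Z_{\le r}$. By transfinite induction, using compactness at the limit stages, the inclusion $\mathcal E_\Psi\to\mathcal E_\Phi$ is a weak equivalence. Hence $\mathcal E_\Phi$ is contractible. $\square$

## 5. Symmetry and the rhombic dodecahedron.

In this section $A=\mathbf F_2$, so that a hieroglyph is just a list of types. We take the order $\Phi$ given by $\{1,2\}<3<\{4,5\}$, and we put $U=U_\Phi$.

Consider the hieroglyph $X=\{13,23,34,35\}$. Listing the stable paths shows that every proper face of $P(X)$ has at most three of them, with one exception. For $\theta=(-1,-1,1,1)$ the four paths of length two are stable, and their vectors satisfy one linear relation. The corresponding facet $R$ is a rhombic dodecahedron. It is glued to a slice of the 4-cube $\{14,15,24,25\}$.

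One can push this slice onto the boundary of the cube on either side, but the transposition $\sigma=(1\,2)$ exchanges the two sides. We show that no other choice of the 4-cells gets around this difficulty.

**5.1 Theorem.** *There is no aspherical CW-complex $\mathcal B'$ with the following properties.*

*(i) Its 3-skeleton is the union of the cells of weight $\le3$ of $\mathcal B_\Phi$.*

*(ii) It has one 4-cell for each hieroglyph $H$ of weight 4 over $\Phi$, and this cell is attached inside $\mathcal B_{\Phi(H)}$.*

*(iii) The action of $\sigma$ on the 3-skeleton extends to an involution of $\mathcal B'$ which preserves the cell $X$.*

*Proof.* Suppose that $\mathcal B'$ exists. Let $L$ be the union of the cells of weight $\le3$ of $\mathcal E_\Phi$. It is 2-connected by 4.1, so it is the 3-skeleton of the universal cover of $\mathcal B'$. We work with the cellular chains of $L$ modulo 2. The boundaries of the lifted 4-cells span all the 3-cycles.

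Put $Y=\{13,23,34\}$. Let $\kappa$ be the 3-cochain which is $1$ on the cells $(g,Y)$ and $0$ elsewhere, and put $\omega(g,H)=g_{35}\,\kappa(g,H)$.

Let $\lambda$ be the 2-cochain which is $g_{34}$ on $(g,\{13,23\})$ and $0$ elsewhere. A 3-cell with a face $\{13,23\}$ has the form $\{13,23,\gamma\}$. It has exactly two such faces, and their entries $g_{34}$ differ if and only if $\gamma=34$. So $\kappa=\delta\lambda$, and $\kappa$ vanishes on cycles. Consequently $\omega(uz)=\omega(z)$ for every cycle $z$ and every $u\in U$.

Let $z$ be the boundary of a lift of the cell $X$ of $\mathcal B'$. By (iii) this lift is stabilized by an element $\tau=u\sigma$ of $U\rtimes\langle\sigma\rangle$. Since $U$ permutes the cells freely, $\tau^2=1$. The two lemmas below now contradict each other. $\square$

**5.2 Lemma.** *One has $\omega(z)=1$.*

*Proof.* We first exhibit a 3-cycle on which $\omega=1$. Take the attaching map of the cell $(1,X)$ of $\mathcal E_\Phi$. On the facet $R$, replace $\iota_R$ by a map to the boundary of the 4-cube which agrees with $\iota_R$ on $\partial R$. We obtain a 3-sphere in $L$. The only facets which cover a cell $(g,Y)$ are those given by $\theta=\pm\delta_{35}$. For one of them $g_{35}=1$, and for the other $g_{35}=0$. So $\omega=1$ on this sphere.

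If $H\ne X$ has weight 4, then $\Phi(H)$ misses one of the pairs $13,23,34,35$. By (ii) the boundary of a lift of $H$ lies in a translate of $\mathcal E_{\Phi(H)}$. If $35$ is missing, then $g_{35}$ is constant there, so $\omega$ is a multiple of $\kappa$. In the other cases there is no cell $(g,Y)$. So $\omega$ vanishes on this boundary. Therefore it cannot also vanish on the translates of $z$. $\square$

**5.3 Lemma.** *If a 3-cycle $z$ of $L$ is invariant under an involution $\tau=u\sigma$, then $\omega(z)=0$.*

*Proof.* We have $U=(V_1\times V_2)\rtimes B$, where $B=U_{\{34,35\}}$ and $V_i$ consists of the matrices which differ from $1$ only in row $i$. Write $\tau=v_1v_2\tau_0$, with $v_i\in V_i$, $\tau_0=b\sigma$ and $b\in B$. The involution $\tau_0$ exchanges $V_1$ and $V_2$, so $\tau^2=1$ gives $\tau=v_1\tau_0v_1^{-1}$. Replacing $z$ by $v_1^{-1}z$, we may suppose that $\tau=b\sigma$.

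*Case $b\ne1$.* Then $\tau$ changes $g_{34}$ or $g_{35}$, so it permutes the cells freely. Write $z=y+\tau y$. We get $\omega(z)=b_{35}\,\kappa(y)$.

The subcomplex $L_0=L\cap\mathcal E_{\{34,35\}}$ is $\tau$-invariant and 2-connected, and $\kappa$ vanishes on it. By comparison of free resolutions there is a $\tau$-equivariant chain map $r:C_*(L)\to C_*(L_0)$, together with an equivariant homotopy $h$ from $r$ to the identity of $C_*(L)$ in degrees $\le2$. Then $y+ry+h\partial y$ is a cycle, so $\kappa(y)=\kappa(h\partial y)$. The chain $\partial y$ is invariant, hence it has the form $y'+\tau y'$. Since $\kappa h$ is invariant, $\kappa(y)=0$.

*Case $b=1$.* The cochain $\omega$ is $\sigma$-invariant. It suffices to find an invariant 2-cochain $\nu$ such that $\delta\nu=\omega$ on the 3-cells fixed by $\sigma$. Indeed, the other cells occur in $z$ in pairs, so we shall get $\omega(z)=\delta\nu(z)=0$.

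Put $\zeta(g)=g_{15}+g_{13}g_{35}$. For $g$ fixed by $\sigma$ we define
$$\nu(g,\{14,24\})=\zeta(g),\qquad \nu(g,\{13,23\})=g_{34}\,\big(\zeta(g)+g_{35}\big),$$
and we put $\nu=0$ on all other cells.

A fixed 3-cell either lies over $\{34,35\}$ or has the form $(g,\{1k,2k,3l\})$, with $k\in\{3,4,5\}$ and $l\in\{4,5\}$. In the first case, and for $k=5$, the cochain $\nu$ vanishes on every face. For $k=4$ the cell is a cube, and $\delta\nu=\zeta(g)+\zeta(g\,e_{3l}(1))=0$.

For $k=3$, put $h_l=1+E_{1l}+E_{2l}+E_{3l}$. By 2.3 the faces which can contribute are
$$(g,\{13,23\}),\qquad (gh_l,\{13,23\}),\qquad (g\,e_{3l}(1),\{1l,2l\}).$$
Right multiplication by $h_5$ adds $1$ to both $\zeta$ and $g_{35}$, and it preserves $g_{34}$. So $\delta\nu=0$ for $l=5$. Right multiplication by $h_4$ or by $e_{34}(1)$ adds $1$ to $g_{34}$, and it preserves $\zeta$ and $g_{35}$. So for $l=4$ we get
$$\delta\nu(g,Y)=\big(\zeta(g)+g_{35}\big)+\zeta(g)=g_{35}=\omega(g,Y).\qquad\square$$

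**5.4 Remark.** Condition (iii) is what fails. Applying cellular approximation to the attaching maps one after the other, each inside its own $\mathcal B_{\Phi(H)}$, turns $\mathcal B_\Phi$ into an aspherical CW-complex which satisfies (i) and (ii).

## References

[BKT] Baumann, P.; Kamnitzer, J.; Tingley, P. *Affine Mirković–Vilonen polytopes.* Publ. Math. IHÉS 120 (2014), 113–205.

[Bri] Bridgeland, T. *Scattering diagrams, Hall algebras and stability conditions.* Algebr. Geom. 4 (2017), 523–561.

[Bro] Brown, K. S. *The geometry of rewriting systems: a proof of the Anick–Groves–Squier theorem.* In "Algorithms and classification in combinatorial group theory", MSRI Publ. 23 (1992), 137–163.

[FS] Foata, D.; Schützenberger, M.-P. *On the principle of equivalence of Sparre Andersen.* Math. Scand. 28 (1971), 308–316.

[F] Fulton, W. *Introduction to toric varieties.* Ann. of Math. Studies 131, Princeton University Press, 1993.

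[ITW] Igusa, K.; Todorov, G.; Weyman, J. *Picture groups of finite type and cohomology in type $A_n$.* arXiv:1609.02636.

[KS] Kapranov, M.; Saito, M. *Hidden Stasheff polytopes in algebraic $K$-theory and in the space of Morse functions.* Contemp. Math. 227 (1999), 191–225.

[K] King, A. D. *Moduli of representations of finite-dimensional algebras.* Quart. J. Math. 45 (1994), 515–530.

[L1] Loday, J.-L. *Homotopical syzygies.* Contemp. Math. 265 (2000), 99–127.

[L2] Loday, J.-L. *Realization of the Stasheff polytope.* Arch. Math. 83 (2004), 267–278.

[LR] Loday, J.-L.; Ronco, M. O. *Trialgebras and families of polytopes.* Contemp. Math. 346 (2004), 369–398; arXiv:math/0205043.

[M] McCord, M. C. *Classifying spaces and infinite symmetric products.* Trans. Amer. Math. Soc. 146 (1969), 273–298.

[P] Postnikov, A. *Permutohedra, associahedra, and beyond.* Int. Math. Res. Not. (2009), 1026–1106.

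[Su] Suslin, A. A. *On the equivalence of $K$-theories.* Comm. Algebra 9 (1981), 1559–1566.

[WZZ] Welker, V.; Ziegler, G. M.; Živaljević, R. T. *Homotopy colimits – comparison lemmas for combinatorial applications.* J. Reine Angew. Math. 509 (1999), 117–149.
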